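\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CF}{\mathbb{CF}}
\newcommand{\HF}{\mathbb{HF}}
\newcommand{\HFm}{\mathbf{HF}^-}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}[1]{\mathbf{#1}}
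\renewcommand{\d}{\partial}
\newcommand{\csum}{\mathbin{\#}}
\newcommand{\tsum}{\mathbin{\widetilde{\#}}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\coker}{coker}

\title[Lattice and Heegaard Floer homology]{A short proof that lattice homology
computes Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of Zemke's theorem, conjectured by N\'emethi, that the
lattice homology of a plumbing tree is the Heegaard Floer homology of the plumbed
3-manifold. Like the original, our proof starts from the link surgery formula and
its behavior under connected sums. The rest is a count of dimensions modulo powers
of $U$, which is the same for every tree. The isomorphism is graded in each torsion
$\Spin^c$ structure, also when $b_1>0$.
\end{abstract}

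\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OSDisks} assign Heegaard Floer homology groups to a
closed, oriented 3-manifold $Y$ with a $\Spin^c$ structure $\frs$. We use the
completed minus version $\HFm(Y,\frs)$, which is a module over $\F[[U]]$ for
$\F=\Z/2$. The sum over all $\frs$ is a finitely generated module $\HFm(Y)$.

A tree $G$ with integer weights describes a plumbing of disk bundles over spheres,
whose boundary we call $Y(G)$. Building on \cite{OSPlumbed}, N\'emethi
\cite{NemAR,NemLat} defined the \emph{lattice homology} $\HF(G)$ combinatorially,
and conjectured for negative definite $G$ that it agrees with the Floer homology of
$Y(G)$. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} extended the definition to all
trees and related the two theories by a spectral sequence. Zemke \cite{ZemLat}
proved that they agree for all trees.

The purpose of this paper is to give a simpler proof of his theorem, in the
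following form.

\begin{thm}\label{thm:main}
Let $G$ be a plumbing tree. For each $\frs\in\Spin^c(Y(G))$, the $\F[[U]]$-modules
$\HF(G,\frs)$ and $\HFm(Y(G),\frs)$ are isomorphic. If $\frs$ is torsion, they are
isomorphic as Maslov graded modules. In particular,
\[
\HF(G)\cong\HFm(Y(G)),
\]
by a graded isomorphism when $b_1(Y(G))=0$.
\end{thm}

Gradings are normalized as in \cite{OSS}. In \cite{ZemLat}, the isomorphism is shown
to be relatively graded when $b_1=0$, and gradings for $b_1>0$ are left open.
Absolute gradings in the negative definite case are discussed by Khan \cite{Khan}.

\subsection{Earlier work and outline of the proof}

The manifold $Y(G)$ is surgery on a connected sum of Hopf links. We take from the
literature the link surgery formula of Manolescu and Ozsv\'ath \cite{MO}, Zemke's
connected sum formula for it \cite{ZemBord}, and the spectral sequence of
\cite{OSS}. These are Theorems~\ref{thm:MO}, \ref{thm:sum} and~\ref{thm:OSS} below.
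All three are also starting points of \cite{ZemLat}, and we do not reprove them. No
result of \cite{ZemLat} is used.

The first two results give a complex which computes $\HFm(Y(G))$. The difficulty is
that this complex has higher differentials which the lattice complex lacks. Some
come from a correction term in the connected sum formula, and some from the Hopf
links.

Zemke removes the correction term by two separate arguments. The one that controls
gradings, for $b_1=0$, compares two homology actions on the surgery hypercube by
studying holomorphic polygons. The general one uses linear topological modules and a
finite generation theorem. For the Hopf links he uses an explicit computation of the
surgery hypercube, with a carefully chosen arc system. He then reaches the lattice
complex by homological perturbation. We replace all of this by three steps.

\begin{enumerate}
\item The whole theorem, gradings included, follows from an inequality between total
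dimensions modulo $U^n$ (Proposition~\ref{prop:reduce}). So no equivalence that we
construct has to be graded, and $b_1=0$ needs no separate treatment.
\item Modulo $U^n$, the correction term disappears after a change of basis
(Proposition~\ref{prop:untwist}). This needs no finiteness hypothesis. The same
change of basis removes the only part of the Hopf link hypercube that is not
forced algebraically (Corollary~\ref{cor:Hopf}), so we never compute that hypercube.
\item An explicit formula maps what is left quasi-isomorphically onto the lattice
complex (Proposition~\ref{prop:lattice}).
\end{enumerate}

Several of the ideas are borrowed. Recovering a module from its reductions modulo
$U^n$ is how \cite{OSS} treats graphs with two bad vertices. That the correction
term is null-homotopic over a principal ideal domain is Zemke's observation
\cite[Section~5]{ZemLat}, inspired by \cite{HMZ}; Lemma~\ref{lem:null} is a version
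of it in infinite rank. The use of the Hopf link complex as a two-step resolution is
also his \cite[Section~6]{ZemLat}; see \cite{BLZ} as well. Algebraic determinations
of surgery complexes of two-component links appear in \cite{Liu,CZZ}.

\section{Background and a first reduction}

In this section we describe the lattice complex, and reduce
Theorem~\ref{thm:main} to an inequality.

\subsection{The lattice complex}

Let $G$ have vertex set $V$ and weights $m_v$. Write $v^*\in\Z^V$ for the column of
the intersection matrix at $v$. Its entries are $m_v$ at $v$, $1$ at the neighbors
of $v$, and $0$ elsewhere. We record a characteristic vector $K$ by the point
$t\in\Z^V$ with $t_v=(K(v)+m_v)/2$. For $E\subseteq V$, put
\[
g(t,E)=\min_{I\subseteq E}\Big(\sum_{v\in I}t_v+
\#\{\text{edges with both ends in }I\}\Big).
\]
The lattice complex of \cite[Section~3]{OSS} is
$\CF(G)=\prod_{t,E}\F[[U]]\cdot[t,E]$, with differential
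\[
\d[t,E]=\sum_{v\in E}\Big(U^{g(t,E-v)-g(t,E)}[t,E-v]
+U^{t_v+g(t+v^*,E-v)-g(t,E)}[t+v^*,E-v]\Big).
\]
It splits over $\Spin^c(Y(G))$, and its homology $\HF(G)$ is finitely generated
\cite[Proposition~3.3]{OSS}.

We will use the following restatement. Let $\Omega=\F[U^{\pm1},T_v^{\pm1}:v\in V]$.
Let $\eta_v\colon\Omega\to\Omega$ be the substitution $T_v\mapsto UT_v$ followed by
multiplication by $T^{v^*}$, so that $\eta_v(T^t)=U^{t_v}T^{t+v^*}$. Take one copy
of $\Omega$ for each $E$, and identify
\begin{equation}\label{eq:monomial}
[t,E]=U^{-g(t,E)}T^t.
\end{equation}
Then the part of $\d$ going from $E$ to $E-v$ is $1+\eta_v$.

\subsection{Reduction to a count of dimensions}

\begin{thm}[{\cite[Theorem~1.1, Propositions~4.4 and~4.8]{OSS}}]\label{thm:OSS}
For each $\frs$ there is a complex $\cB_\frs$ of $\F[[U]]$-modules with homology
$\HFm(Y(G),\frs)$. It has a finite filtration with torsion-free quotients, whose
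spectral sequence has $(E_1,d_1)\cong\CF(G,\frs)$. If $\frs$ is torsion, these
identifications respect Maslov gradings.
\end{thm}

For a finitely generated $\F[[U]]$-module $M$, put
\[
\rho_n(M)=\dim_\F\ker(U^n|_M)+\dim_\F\coker(U^n|_M).
\]
If $C$ is a torsion-free complex with homology $M$, there is an exact sequence
\begin{equation}\label{eq:uct}
0\to\coker(U^n|_M)\to H_*(C/U^n)\to\ker(U^n|_M)\to0,
\end{equation}
so $\dim H_*(C/U^n)=\rho_n(M)$. In the graded case, the surjection raises degree by
$2n-1$.

\begin{prop}\label{prop:reduce}
Theorem~\ref{thm:main} holds for $G$ provided that
\begin{equation}\label{eq:goal}
\rho_n(\HF(G))\le\rho_n(\HFm(Y(G)))\qquad\text{for all }n\ge1.
\end{equation}
\end{prop}

\begin{proof}
Multiplication by $U$ is injective on the $E_0$ and $E_1$ pages of $\cB_\frs$, so
the $E_1$ page of $\cB_\frs/U^n$ is $\CF(G,\frs)/U^n$. Hence
\[
\dim H_*(\cB_\frs/U^n)\le\dim H_*(\CF(G,\frs)/U^n)
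\]
for each $\frs$, and in each degree if $\frs$ is torsion. By \eqref{eq:goal}, all of
these are equalities. It remains to see that the dimensions of the groups
$H_*(C/U^n)$ determine $M=H_*(C)$, with its grading if it has one.

Write $M$ as a sum of cyclic modules. A summand $\F[[U]]$ contributes $n$ to
$\rho_n(M)$, and a summand $\F[U]/U^a$ contributes $2\min(a,n)$. These functions of
$n$ are linearly independent, which settles the ungraded case.

In the graded case, let $P_n(q)$ be the Poincar\'e polynomial of $H_*(C/U^n)$. By
\eqref{eq:uct}, the two kinds of summand, generated in degree $d$, contribute
\[
q^d(1-q^{-2n})\qquad\text{and}\qquad
q^d\big(1-q^{-2\min(a,n)}\big)\big(1+q^{1-2\max(a,n)}\big)
\]
to $(1-q^{-2})P_n(q)$. View these as functions of $q^{-2n}$, for $n\ge0$. The first
is affine. The second is affine for $n\le a$ and for $n\ge a$, and its slope jumps
by $q^d(1+q)$ at $n=a$. The jumps in slope therefore determine the torsion summands
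with their degrees, and what remains determines the free summands.
\end{proof}

\section{Surgery modules and connected sums}

In this section we state the link surgery formula and the connected sum formula.
We write the type-$D$ modules of \cite{ZemBord} as matrices.

\subsection{The algebra $\cK$ and its modules}

Let $R_1=\F[U,T,T^{-1}]$, and let $R_0=\F[\sU,\sV]$ be the subring generated by
$\sU=UT^{-1}$ and $\sV=T$. The substitution $T\mapsto UT$ gives a homomorphism
$\phi\colon R_0\to R_1$. Zemke's surgery algebra is
\[
\cK=\begin{pmatrix}R_0&0\\R_1\sigma\oplus R_1\tau&R_1\end{pmatrix},
\qquad \sigma r=r\sigma,\quad\tau r=\phi(r)\tau\quad(r\in R_0).
\]
We label its two diagonal idempotents $0$ and $1$. For a finite set $W$ of vertices,
the corresponding idempotents of $\cK^{\otimes W}$ are labeled by
$\eps\in\{0,1\}^W$. A subscript $v$ refers to the tensor factor of $v\in W$.

\begin{define}
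A \emph{$W$-module} is a set of generators, each with an idempotent, together with a
matrix $\d$ over $\cK^{\otimes W}$ which respects the idempotents and satisfies
$\d^2=0$. It is \emph{finite} if the set of generators is finite.
\end{define}

All our matrices have finitely many nonzero entries in each row. Such matrices can be
multiplied, and they act on direct products.

Let $X$ be a finite $W$-module. Write $C_\eps$ for the free module over
$R_\eps=\bigotimes_vR_{\eps_v}$ on the generators in idempotent $\eps$. Then $\d$ is
a sum of semilinear maps $C_\eps\to C_{\eps'}$, its \emph{components}. Each belongs
to a \emph{word}, which has one letter $\sigma_v$ or $\tau_v$ for every $v$ with
$\eps_v<\eps'_v$. The \emph{total complex} $\Tot(X)$ is obtained from
$\bigoplus_\eps C_\eps$ by allowing arbitrary infinite sums of monomial multiples of
generators. Its differential is the sum of the components, and is linear over
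$\F[[U_v:v\in W]]$.

\subsection{The link surgery formula}

The formula requires an arc for each link component. We use only the arcs called
\emph{alpha-parallel} and \emph{beta-parallel} in \cite{ZemBord}. For this paper
they are just two possible types.

\begin{thm}[{\cite{MO}, in the form of \cite[Chapters~6, 8 and~9]{ZemBord}}]
\label{thm:MO}
Let $L\subseteq S^3$ be an oriented, framed link with arcs. Let $W$ index its
components, and let $\Lambda_v$ be the columns of its linking matrix $\Lambda$.
There is a finite $W$-module $\cX(L)$ with the following properties.
\begin{enumerate}
\item[(a)] The homology of $\Tot(\cX(L))$ is $\HFm(S^3_\Lambda(L))$, with $U$ acting
as any $U_v$.
\item[(b)] With the component of the empty word as differential, $C_\eps$ is the
link Floer complex of $L$, localized at the $\sV_v$ with $\eps_v=1$. The component
of $\sigma_v$ is the localization map. Longer words containing a $\sigma_v$ have
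component zero.
\item[(c)] The component of $\prod_{v\in M}\tau_v$ shifts the Alexander grading by
$\sum_{v\in M}\Lambda_v$, and the mod $2$ Maslov grading by $|M|-1$. The component
of $\tau_v$ becomes a homotopy equivalence after extending scalars along $\phi_v$.
\end{enumerate}
\end{thm}

Here $T_v$ raises the $v$-th Alexander grading by one and $U_v$ preserves it. The
module of the $m$-framed unknot, which we call $\cO_m$, has one generator in each
idempotent and a single nonzero entry $\sigma+T^m\tau$.

\subsection{Connected sums}

Let $X$ be a $W$-module and $u\in W$. Sorting generators by their idempotent at $u$
gives the \emph{block form at $u$},
\[
\d=\begin{pmatrix}\d_0&0\\f\sigma+h\tau&\d_1\end{pmatrix},
\]
in which we drop the subscript $u$. The equation $\d^2=0$ says that
$\d_0^2=0$, $\d_1^2=0$, $\d_1f=f\d_0$ and $\d_1h=h\phi(\d_0)$. Differentiate the
entries of $\d_1$ to get
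\[
\Phi_X=\frac{d}{dU}\d_1,\qquad \cA_X=T\frac{d}{dT}\d_1.
\]
Both commute with $\d_1$, as one sees by differentiating $\d_1^2=0$.

Let $X'$ be a $W'$-module with $W\cap W'=\{u\}$. The \emph{sum} $X\csum_uX'$ is the
$(W\cup W')$-module generated by pairs of generators with the same idempotent at
$u$, with blocks
\[
\d_0\otimes1+1\otimes\d_0',\qquad\d_1\otimes1+1\otimes\d_1',\qquad
f\otimes f',\qquad h\otimes h'.
\]
The tensor products are over the rings $R_0$ and $R_1$ of $u$. The \emph{corrected
sum} $X\tsum_uX'$ is defined in the same way, except that the last block is
\[
\big(1+\Phi_{X\csum X'}\,(\cA_X\otimes1)\big)(h\otimes h').
\]

\begin{thm}[{\cite[Theorem~15.1]{ZemBord}}]\label{thm:sum}
Form the connected sum of two framed links $L$ and $L'$ along components whose arcs
have opposite types, adding the two framings. Give the new component $u$ an arc of
the appropriate type and keep all other arcs. Then $\cX(L\csum L')$ is homotopy
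equivalent to $\cX(L)\tsum_u\cX(L')$.
\end{thm}

In \cite{ZemBord} this is stated as a box tensor product with one of two
pair-of-pants bimodules, one for each type of arc on $u$. They differ in which
factor $\cA$ is applied to, and we choose the one which applies it to the first. The
derivations $d/dU$ and $T\,d/dT$ appear there, in the operation $\delta^1_5$, as
$\sV^{-1}\d_\sU$ and $\sU\d_\sU+\sV\d_\sV$. Since $\tsum$ and $\Tot$ are box tensor
products, they respect homotopy equivalence, so the theorem can be iterated.

\section{Removing the correction term}

In this section we show that $\tsum$ and $\csum$ agree modulo $U^n$ when the first
factor has a single vertex. Fix $n\ge1$ for the rest of the paper.

\subsection{Truncation}

Let $Q=\F(T)[U]/U^n$. Let $\cK_n$ be the ring obtained from $\cK/U^n$ by enlarging
the summand $(R_1/U^n)\tau$ to $Q\tau$. For $W$-modules $X$ and $Y$, we write
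$X\approx Y$ if their matrices become conjugate over $\cK_n^{\otimes W}$.

Let $\cD$ be the space of infinite sums of monomials of $R_0/U^n\oplus R_1/U^n$.
The ring $\cK_n$ acts on $\cD$. The subrings $R_i/U^n$ act by multiplication,
$\sigma$ acts through the inclusion $R_0\subseteq R_1$, and
\[
r\tau\cdot\sU^i\sV^j=rU^jT^{j-i},
\]
where $r\in Q$ is expanded in descending powers of $T$. The right side vanishes
unless $j<n$, and contains a given monomial for only finitely many $i$. So each
element of $\cK_n$ acts by a matrix over $\F$ with finite rows.

We \emph{close} a vertex $v$ of a $W$-module $X$ by substituting these matrices for
the factor of $\cK$ at $v$. The result is a $(W-v)$-module $\cl_vX$, usually
infinite. Closing $v$ commutes with sums and corrected sums at other vertices.
Closing every vertex of a finite module $X$ gives the complex $\Tot(X)/\fra$, where
$\fra=(U_v^n:v\in W)$.

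\begin{lem}\label{lem:functorial}
If $X\approx Y$, then $\cl_vX\approx\cl_vY$ and $X\csum_uX'\approx Y\csum_uX'$.
\end{lem}

\begin{proof}
The first claim holds because closing respects products of matrices. For the second,
write an isomorphism from $X$ to $Y$ in block form at $u$, and transform it by
\[
\begin{pmatrix}\gamma_0&0\\\gamma_\sigma\sigma+\gamma_\tau\tau&\gamma_1\end{pmatrix}
\longmapsto
\begin{pmatrix}\gamma_0\otimes1&0\\
(\gamma_\sigma\otimes f')\sigma+(\gamma_\tau\otimes h')\tau&\gamma_1\otimes1
\end{pmatrix}.
\]
The new matrix intertwines the differentials because $\d_1'f'=f'\d_0'$ and
$\d_1'h'=h'\phi(\d_0')$. It is invertible because its diagonal blocks are.
\end{proof}

\subsection{A null-homotopy}

\begin{lem}\label{lem:null}
If $X$ is a $\{u\}$-module, there is a matrix $J$ over $Q$ such that
$\cA_X=\d_1J+J\d_1$ over $Q$.
\end{lem}

\begin{proof}
The matrix $\d_1$ acts on the right on the finitely supported row vectors over the
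principal ideal domain $\F(T)[U]$. Its kernel $Z$ and its image are free, so this
module splits as $Z\oplus N$ with $N$ free and $N\d_1\subseteq Z$. Now reduce modulo
$U^n$, keeping the same letters.

Write $\dot r=T\,dr/dT$. A \emph{connection} on a $Q$-module is an additive map
$\nabla$ with $\nabla(rx)=r\nabla x+\dot rx$. On a free module, a connection can be
prescribed arbitrarily on a basis. Hence connections lift along surjections from
free modules.

The module $Z/N\d_1$ is killed by $U^n$. By Pr\"ufer's theorem it is a direct sum of
cyclic modules $\F(T)[U]/U^k$, whatever its size
\cite[Theorem~6 and Section~12]{Kap}. It therefore has a connection. Lift this to
$Z$. The lift preserves $N\d_1$, so it lifts in turn to $N$. We obtain a connection
$\nabla$ on $Z\oplus N$ which commutes with $\d_1$.

Two connections differ by a linear map, so $\nabla x=\dot x+xJ$ for some matrix $J$.
The equation $\nabla(x\d_1)=(\nabla x)\d_1$ then reads $\cA_X+\d_1J=J\d_1$.
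\end{proof}

\begin{prop}\label{prop:untwist}
Let $X$ be a $\{u\}$-module, let $X'$ be any module having $u$ as a vertex, and let
$\kappa\in\F[U]$. Let $Y$ be obtained from $X\csum_uX'$ by replacing the block
$h\otimes h'$ with
\[
\big(1+\kappa\,\Phi_{X\csum X'}\,(\cA_X\otimes1)\big)(h\otimes h').
\]
Then $Y\approx X\csum_uX'$. In particular, $X\tsum_uX'\approx X\csum_uX'$.
\end{prop}

\begin{proof}
Let $D_0$ and $D_1$ be the diagonal blocks of $X\csum_uX'$, and write
$\Phi=\Phi_{X\csum X'}$. Put $j=\kappa\,\Phi\,(Jh\otimes h')$, with $J$ as in
Lemma~\ref{lem:null}. Conjugation by $1+j\tau$ changes only the block
$h\otimes h'$, to which it adds
\[
D_1j+j\phi(D_0)=\kappa\,\Phi\,\big((\d_1J+J\d_1)h\otimes h'\big)
=\kappa\,\Phi\,(\cA_Xh\otimes h').\qedhere
\]
\end{proof}

\section{The Hopf link}

In this section we extract what we need about the Hopf link from the formal
properties in Theorem~\ref{thm:MO}. The following notion connects surgery modules to
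the lattice complex.

\begin{define}
Let $V$ be the vertex set of a weighted tree, and let $X$ be a finite $V$-module. An
\emph{augmentation} of $X$ is a family of $R_\eps$-linear maps
$\pi\colon C_\eps\to\Omega$, where every $U_v$ acts on $\Omega$ as $U$, such that
each component $c$ of $\d$ satisfies
\[
\pi c=\begin{cases}\pi&\text{if the word of $c$ is $\sigma_v$,}\\
\eta_v\pi&\text{if the word of $c$ is $\tau_v$,}\\
0&\text{otherwise.}\end{cases}
\]
\end{define}

For example, sending both generators to $1$ is an augmentation of $\cO_m$.

\subsection{The link Floer complex}

Consider the tree with two vertices $1,2$ of weight zero. Its link is the positive
Hopf link. The genus zero diagram gives the link Floer complex $C$ (see
\cite{OSLinks}), with even generators $\ve a,\ve d$, odd generators $\ve b,\ve c$,
and differential
\[
\d\ve b=\sV_2\ve a+\sU_1\ve d,\qquad\d\ve c=\sV_1\ve a+\sU_2\ve d.
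\]
Define $\pi$ on $C$ and on its localizations by
\[
\pi(\ve d)=1,\qquad\pi(\ve a)=UT_1^{-1}T_2^{-1},\qquad\pi(\ve b)=\pi(\ve c)=0.
\]
Then $\pi\d=0$. We shift the Alexander grading so that $\ve d$ lies in grading zero.

\begin{lem}\label{lem:free}
The map $\pi$ is injective on $H_*(C)$. Its image is free over $\F[\sU_1,\sV_1]$,
with basis
\[
T_2^k\quad(k\ge0),\qquad U^{-k}T_1^{-1}T_2^k\quad(k<0).
\]
The same holds with the indices $1$ and $2$ exchanged.
\end{lem}

\begin{proof}
The map $\d\colon\langle\ve b,\ve c\rangle\to\langle\ve a,\ve d\rangle$ has
determinant $U_1+U_2\neq0$, so $H_*(C)$ is its cokernel. The relations
$\sV_2\ve a=\sU_1\ve d$ and $\sU_2\ve d=\sV_1\ve a$ show that the cokernel is
spanned over $\F[\sU_1,\sV_1]$ by the elements $\sV_2^i\ve d$ and $\sU_2^i\ve a$
with $i\ge0$. These map to the listed monomials, which are independent. The last
claim follows by symmetry.
\end{proof}

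\subsection{The surgery module}

Let $\cH$ be the module of this link, with arcs of any types. The link Floer complex
of any diagram is the direct sum of $C$ and a contractible complex. Cancelling the
latter respects gradings and commutes with localization. So, up to homotopy
equivalence, we may assume that Theorem~\ref{thm:MO}(b) and~(c) hold for $\cH$ with
$C_{00}=C$. Write $h_1$, $h_2$ and $h_{12}$ for the components of $\tau_1$, $\tau_2$
and $\tau_1\tau_2$. Let $\theta$ be the derivative of the differential of $C_{11}$
with respect to $U_2$.

\begin{lem}\label{lem:Hopf}
There are a map $h_{12}^\circ$ and a polynomial $\kappa\in\F[U_2]$ with the
following properties.
\begin{enumerate}
\item Replacing $h_{12}$ by $h_{12}^\circ$ gives a module $\cH^\circ$ of which $\pi$
is an augmentation.
\item Replacing $h_{12}$ by $h_{12}^\circ+\kappa\,\theta h_1h_2$ gives a module
isomorphic to $\cH$.
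\end{enumerate}
\end{lem}

\begin{proof}
We first show that $\pi h_1=\eta_1\pi$. By Lemma~\ref{lem:free} and localization,
$h_1\colon C_\eps\to C_{\eps'}$ induces a map $\pi(C_\eps)\to\pi(C_{\eps'})$ on
homology. The source is generated by $1$ and $UT_1^{-1}T_2^{-1}$. The target is
generated by $1$, since $T_1$ is invertible there. By the Alexander grading, $1$
maps to $pT_2$ for some $p\in\F[U]$. By semilinearity the induced map is then
$p\eta_1$, which sends the second generator to $pT_1^{-1}$. These two images generate
the target by Theorem~\ref{thm:MO}(c), so $p=1$. In the same way,
$\pi h_2=\eta_2\pi$.

Since $\eta_1$ and $\eta_2$ commute, the even chain map
$e=h_1h_2+h_2h_1\colon C_{00}\to C_{11}$ vanishes on homology. Let $h_{12}^\circ$ be
zero on $\ve b$ and $\ve c$, and send $x\in\{\ve a,\ve d\}$ to the unique odd element
with boundary $e(x)$. As $\d$ is injective on odd elements,
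\[
\d h_{12}^\circ+h_{12}^\circ\d=e.
\]
This is the only equation in $\d^2=0$ which involves the component of
$\tau_1\tau_2$. Also $\pi h_{12}^\circ=0$. This proves~(1).

The difference $h_{12}+h_{12}^\circ$ is an odd chain map, and $h_1h_2$ is a homotopy
equivalence after extending scalars. So the difference is homotopic to
$\psi h_1h_2$ for an odd chain endomorphism $\psi$ of $C_{11}$. Put
$\ve c'=T_1\ve b+T_2\ve c$. Then $C_{11}$ is the direct sum of the contractible
complex $\langle\ve b,\d\ve b\rangle$ and the complex $\langle\ve c',\ve d\rangle$,
and
\[
\d\ve c'=(U_1+U_2)\ve d,\qquad\theta\ve c'=\ve d,\qquad\theta\ve b=0.
\]
Hence $\psi$ is homotopic to $\kappa\theta$ for some $\kappa\in R_{11}$. The maps
$h_{12}$, $h_{12}^\circ$ and $\theta h_1h_2$ all shift the Alexander grading by
$(1,1)$, so by taking homogeneous parts we may assume $\kappa\in\F[U_1,U_2]$. Since
$U_1$ and $U_2$ are homotopic on $C_{11}$, we may assume $\kappa\in\F[U_2]$. Thus
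\[
h_{12}=h_{12}^\circ+\kappa\,\theta h_1h_2+\d j+j\d
\]
for some semilinear map $j$. Conjugation by $1+j\tau_1\tau_2$ removes the last two
terms, which proves~(2).
\end{proof}

\begin{cor}\label{cor:Hopf}
For every $\{1\}$-module $X$, we have
$\cl_1(X\csum_1\cH)\approx\cl_1(X\csum_1\cH^\circ)$.
\end{cor}

\begin{proof}
By Lemmas~\ref{lem:functorial} and~\ref{lem:Hopf}, we may assume that
$h_{12}=h_{12}^\circ+\kappa\,\theta h_1h_2$. We may also multiply the generators of
$C_{01}$ and $C_{11}$ by powers of $T_2$ so that their second Alexander grading is
zero. Then $h_1\colon C_{01}\to C_{11}$ is $T_2$ times a matrix not involving $T_2$,
and no other component among these generators involves $T_2$.

Let $h_X$ be the block $h$ of $X$. In the block form of $X\csum_1\cH^\circ$ at the
vertex $2$, we find
\[
\cA=(h_X\otimes h_1)\tau_1,\qquad h=1\otimes h_2+(h_X\otimes h_{12}^\circ)\tau_1.
\]
On generators with idempotent $1$ at the vertex $1$, we have $\Phi=1\otimes\theta$
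and $\cA=0$. Therefore
\[
\Phi\cA h=(h_X\otimes\theta h_1h_2)\tau_1.
\]
So $X\csum_1\cH$ is obtained from $X\csum_1\cH^\circ$ by replacing $h$ with
$(1+\kappa\Phi\cA)h$. This remains true after closing the vertex $1$, which leaves a
single vertex. Now apply Proposition~\ref{prop:untwist} with $X'=\cO_0$, the unit
for $\csum$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In this section we build two complexes from $G$. The first computes Floer homology
and the second computes lattice homology. We show that they are isomorphic modulo
$\fra$, and deduce \eqref{eq:goal}.

\subsection{Two modules for a tree}

We define finite $V$-modules $\cX_G$ and $\cX_G^\circ$ for a tree $G$ with root $u$,
by induction. If $u$ is the only vertex, both are $\cO_{m_u}$. Otherwise, delete an
edge $uv$. This leaves a tree $G'$ rooted at $u$ and a tree $G''$ rooted at $v$. Set
\[
\cX_G=\cX_{G'}\tsum_u(\cX_{G''}\tsum_v\cH),\qquad
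\cX_G^\circ=\cX_{G'}^\circ\csum_u(\cX_{G''}^\circ\csum_v\cH^\circ).
\]
Here the vertices $1,2$ of the Hopf link are renamed $v,u$. Its arcs are chosen to
have types opposite to those of the roots of $G''$ and $G'$, so that
Theorem~\ref{thm:sum} applies to both sums.

Write $\cC=\Tot(\cX_G)$ and $\cC^\circ=\Tot(\cX_G^\circ)$. The connected sum of Hopf
links formed in this way is the usual surgery diagram of $Y(G)$. By
Theorems~\ref{thm:MO} and~\ref{thm:sum},
\begin{equation}\label{eq:model}
H_*(\cC)\cong\HFm(Y(G)),\qquad\text{with $U$ acting as $U_u$.}
\end{equation}

\begin{prop}\label{prop:compare}
The complexes $\cC/\fra$ and $\cC^\circ/\fra$ are isomorphic.
\end{prop}

\begin{proof}
Let $X_G$ and $X_G^\circ$ be obtained from $\cX_G$ and $\cX_G^\circ$ by closing all
vertices except the root. We show by induction that $X_G\approx X_G^\circ$:
\begin{align*}
X_G&=X_{G'}\tsum_u\cl_v(X_{G''}\tsum_v\cH)\\
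&\approx X_{G'}\csum_u\cl_v(X_{G''}\tsum_v\cH)
&&\text{by Proposition~\ref{prop:untwist}}\\
&\approx X_{G'}\csum_u\cl_v(X_{G''}\csum_v\cH)
&&\text{by Proposition~\ref{prop:untwist}}\\
&\approx X_{G'}\csum_u\cl_v(X_{G''}\csum_v\cH^\circ)
&&\text{by Corollary~\ref{cor:Hopf}}\\
&\approx X_{G'}^\circ\csum_u\cl_v(X_{G''}^\circ\csum_v\cH^\circ)=X_G^\circ
&&\text{by induction.}
\end{align*}
The last three steps also use Lemma~\ref{lem:functorial}, which applies to either
factor since $\csum$ is symmetric. Now close the root.
\end{proof}

\subsection{Mapping to the lattice complex}

\begin{prop}\label{prop:lattice}
There is a quasi-isomorphism $\cC^\circ\to\CF(G)$ which intertwines every $U_v$ with
$U$.
\end{prop}

\begin{proof}
If $\pi$ and $\pi'$ are augmentations of $X$ and $X'$, then
$x\otimes x'\mapsto\pi(x)\pi'(x')$ is an augmentation of $X\csum_uX'$, for the tree
obtained by joining the two trees at $u$ and adding the weights there. Indeed, a
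component of the sum whose word does not involve $u$ acts on one factor at a time.
Any other component is a tensor product of two components involving $u$, and its
word has one letter exactly when both of theirs do. Finally, the two monomials
$T^{u^*}$ multiply to give that of the joined tree.

So $\cX_G^\circ$ has an augmentation $\pi$, the product of those of its edges and
vertices. Put $E=\{v:\eps_v=0\}$. We claim that $\pi$ induces an isomorphism
\begin{equation}\label{eq:image}
H_*(C_\eps)\cong\bigoplus_{t\in\Z^V}\F[U]\cdot U^{-g(t,E)}T^t\subseteq\Omega.
\end{equation}
Write $e_v$ for the unit vector at $v$. Since $g(t+Ne_v,E)=g(t,E-v)$ for $N\gg0$,
inverting $T_v$ turns the claim for $E$ into the claim for $E-v$. We may therefore
assume $E=V$. In this case $C_\eps$ is the tensor product of one Hopf complex $C$
for each edge, over the rings $R_0$ of the vertices. We induct on $|V|$; for one
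vertex, both sides equal $R_0$.

Let $v$ be a leaf with neighbor $w$, and write $t=(t',k)$ with $k=t_v$. By
Lemma~\ref{lem:free}, the complex of the edge $wv$ is homotopy equivalent over
$\F[\sU_w,\sV_w]$ to its homology, which is free. So $H_*(C_\eps)$ is the direct sum
of one copy of the homology for $G-v$ for each basis element listed there. Write
$g'(t')=g(t',V-v)$. By induction, $\pi$ is injective on $H_*(C_\eps)$, and the part
of its image in degree $t$ is generated by $U^{-a}T^t$, where
\[
a=\begin{cases}g'(t')&\text{if }k\ge0,\\k+g'(t'+e_w)&\text{if }k<0.\end{cases}
\]
On the other hand, separating the subsets $I$ according to whether they contain $v$
gives
\[
g(t,V)=\min\big(g'(t'),\,k+g'(t'+e_w)\big).
\]
Since $0\le g'(t'+e_w)-g'(t')\le1$, this minimum is $a$. This proves
\eqref{eq:image}.

The part of $C_\eps$ in Alexander grading $t$ is a finitely generated free complex
over $\F[U_v:v\in V]$. To form $\cC^\circ$, we tensor these parts with
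$\F[[U_v:v\in V]]$ and take the product over $t$. Both operations are exact. By
\eqref{eq:monomial}, \eqref{eq:image} and the definition of an augmentation, $\pi$
extends to a chain map $\cC^\circ\to\CF(G)$. It respects the finite filtration by
$|E|$, and is a quasi-isomorphism on the associated graded complexes. Hence it is a
quasi-isomorphism.
\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=|V|$. As modules, $\cC$ and $\cC^\circ$ are products of copies of
$\F[[U_v:v\in V]]$, so the $U_v^n$ form a regular sequence on each. Their quotients
by $\fra$ are therefore quasi-isomorphic to the iterated mapping cones of the $\ell$
maps $U_v^n$. We take the cone of $U_u^n$ first.

For $\cC$, the first cone has homology of dimension $\rho_n(\HFm(Y(G)))$, by
\eqref{eq:model}. Each further cone at most doubles the dimension.

For $\cC^\circ$, Proposition~\ref{prop:lattice} lets us take the cones on $\CF(G)$
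instead. The first is quasi-isomorphic to $\CF(G)/U^n$, on which the other maps are
zero. So each further cone exactly doubles the dimension.

Together with Proposition~\ref{prop:compare}, this gives
\[
2^{\ell-1}\rho_n(\HF(G))=\dim H_*(\cC^\circ/\fra)=\dim H_*(\cC/\fra)
\le2^{\ell-1}\rho_n(\HFm(Y(G))).
\]
Since $n$ was arbitrary, \eqref{eq:goal} holds, and Proposition~\ref{prop:reduce}
completes the proof.
\end{proof}

\end{document}
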